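\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,bbm,titlesec}
\usepackage[margin = 1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{cz}{Theorem (Corvaja--Zannier)}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{note}{Note}

\titleformat{\section}[runin]
  {\normalfont\large\bfseries}{\thesection.}{1em}{}
\titleformat{\subsection}[runin]
  {\normalfont\normalsize\bfseries}{\thesubsection.}{1em}{}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZC}{\mathcal{Z}(\mathcal{C})}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\FP}{\mathrm{FPdim}}
\newcommand{\GQ}{\mathrm{Gal}(\overline{\mathbb{Q}}/\mathbb{Q})}

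\title{\Large Irrational fusion of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that only finitely many fusion categories of a given rank have Frobenius-Perron dimension in a given number field with no real quadratic subfield. For spherical fusion categories of odd dimension this holds in every number field. We also show that in each rank only finitely many fusion categories have cubic Frobenius-Perron dimension.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many basic questions about fusion categories are modeled on theorems about finite groups. One of the oldest such theorems is due to Landau \cite{landau}: only finitely many finite groups have a given number of irreducible representations. For a fusion category $\cC$ (always over $\mathbb{C}$) the corresponding number is the \emph{rank}, the size of the set $\cO(\cC)$ of isomorphism classes of simple objects. Ostrik asked whether there are only finitely many fusion categories of each rank \cite{rank2}. This \emph{rank-finiteness problem} underlies every attempt to classify fusion categories by rank, and it is open.

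\par The Grothendieck ring $K(\cC)$ determines the Frobenius-Perron dimension $\FP(\cC)=\sum_{X\in\cO(\cC)}\FP(X)^2$. Only finitely many fusion categories have Frobenius-Perron dimension below a given bound \cite[Corollary 3.13]{paul}, so the problem is to bound $\FP(\cC)$ by a function of the rank. Etingof, Nikshych and Ostrik did so when $\FP(\cC)\in\QQ$ \cite[Proposition 8.38]{ENO}. As in Landau's proof, they write $1$ as a sum of boundedly many reciprocals of positive integers, one of which is $\FP(\cC)$. In general the denominators, called formal codegrees, are only algebraic integers, and a small denominator can have a huge Galois conjugate. This is a non-pseudounitary phenomenon. If $\FP(\cC)\notin\QQ$, then some Galois conjugate of $\cC$ has $\dim(\cC)<\FP(\cC)$. Schopieray \cite{nonpu} found a fusion ring of rank $6$, with dimension in the cubic field $\QQ(\zeta_9)^+$, which is categorifiable but has no pseudounitary categorification at all. Here we show that Landau's theorem survives over this field and many others.

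\begin{theorem}\label{main}
Let $r\in\ZZ_{\geq1}$ and let $\KK\subset\mathbb{C}$ be a number field.
\begin{itemize}
\item[(a)] If $\KK$ has no real quadratic subfield, then up to tensor equivalence there are finitely many fusion categories $\cC$ of rank at most $r$ with $\FP(\cC)\in\KK$.
\item[(b)] For arbitrary $\KK$, there are finitely many spherical fusion categories $\cC$ of rank at most $r$ such that $\FP(\cC)\in\KK$ and the algebraic integer $\dim(\cC)$ has odd norm.
\end{itemize}
\end{theorem}

Part (a) covers every field of odd degree. It assumes no braiding, pivotal structure or pseudounitarity, and the fusion rules need not be commutative. Our second result restricts the fields that can occur. The \emph{conductor} of an abelian number field is the least $m$ for which it lies in $\QQ(\zeta_m)$, where $\zeta_m:=\exp(2\pi i/m)$.

\begin{theorem}\label{cond}
For each $r\in\ZZ_{\geq1}$ there exists $m\in\ZZ_{\geq1}$ with the following property. If $\cC$ is a fusion category of rank at most $r$ and $\FP(\cC)\notin\QQ$, then $\QQ(\FP(\cC))$ has a subfield other than $\QQ$ of conductor at most $m$.
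\end{theorem}

Together the two theorems give finiteness over all cubic fields at once, and more generally over all fields of odd prime degree (Corollary \ref{prime}). Section \ref{sec:proof} deduces Theorem \ref{main} from results proved in Sections \ref{sec:orbit}--\ref{sec:odd}, and Section \ref{sec:cond} proves Theorem \ref{cond}. We use the standard theory of fusion and modular categories \cite{tcat} freely. The main idea is as follows. The Galois orbit of the tensor unit of the Drinfeld center $\ZC$ consists of units of the ring $K(\ZC)$. If $\FP(\cC)$ is much larger than one of its conjugates, then on these units $\FP$ is congruent to a second character modulo a very large ideal. A theorem of Corvaja and Zannier \cite{cz} permits such a congruence only if a quadratic field is responsible for it. In odd dimension, Frobenius-Schur indicators dispose of the quadratic fields.

\par Rank-finiteness is known for modular categories \cite{paul}, where the proof uses the finiteness of solutions to $S$-unit equations, and for braided fusion categories \cite{jmnr}. These results do not transfer to $\cC$ through $\ZC$, since no bound on the rank of $\ZC$ in terms of the rank of $\cC$ is known. Without a braiding, there are classifications in rank 2 \cite{rank2} and, for pivotal categories, in ranks 3 and 4 \cite{ost15,rank4}. The limits of Landau's method for irrational formal codegrees are pointed out in \cite{greedy}. To our knowledge, $\QQ$ is the only number field for which finiteness in every rank appears in the literature. The units we use go back to Ostrik's theorem that formal codegrees are $d$-numbers \cite{codegrees}, and the Galois orbit of the unit of $\ZC$ is exploited in \cite{nonpu,block}. The proof of Theorem \ref{cond} is in the spirit of the estimates for sums of roots of unity in \cite{rank2,larson}.

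\par We do not solve the rank-finiteness problem in full. Two cases escape our method. One is that of a fixed field with a real quadratic subfield, for categories not covered by Theorem \ref{main}(b). The other is that of infinitely many fields of composite degree sharing a fixed nontrivial subfield. Moreover, the theorem of Corvaja and Zannier rests on the subspace theorem, so Theorem \ref{main} gives no computable bound. It would be interesting to have one, even for $\QQ(\zeta_9)^+$.


\section{Proof of Theorem \ref{main}}\label{sec:proof}

It suffices to bound $\FP(\cC)$ in terms of $r$ and $\KK$. The sphericalization of a fusion category is a spherical fusion category with twice the rank and twice the Frobenius-Perron dimension \cite[Remark 3.1, Proposition 5.14]{ENO}. So we may assume that $\cC$ is spherical, both here and in the proof of Theorem \ref{cond}. The field $\QQ(\FP(\cC))$ is totally real and abelian (Lemma \ref{units}), so we may replace $\KK$ by its largest totally real abelian subfield.

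\par For an algebraic number $\alpha$, let $\|\alpha\|$ be the largest absolute value of a Galois conjugate of $\alpha$. Section \ref{sec:orbit} attaches to $\cC$ a family $(f_B)_{B\in\cI}$ of totally positive algebraic integers in $\KK$, one of which is $f_O=\FP(\cC)$. It also defines a number $H(\cC)\geq1$ such that $\|f_B\|\leq H(\cC)f_B$ for all $B\in\cI$. By Proposition \ref{landau}, our version of Landau's argument, any inequality
\begin{equation}\label{goal}
\|f_B\|\leq\Phi(f_B)\qquad\text{for all }B\in\cI,
\end{equation}
with $\Phi$ a nondecreasing function depending only on $r$ and $\KK$, gives the desired bound.

\par Proposition \ref{quadratic} provides a constant $H_0=H_0(r,\KK)$ such that either $H(\cC)\leq H_0$, or some ratio $f_B/f_O$ generates a quadratic subfield of $\KK$. In the first case (\ref{goal}) holds with $\Phi(x)=H_0x$. The second case cannot occur under the hypothesis of (a), so (a) is proved.

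\par We prove (b) by induction on $r$, the case $r=1$ being trivial. Every proper fusion subcategory of $\cC$ has smaller rank and satisfies the hypotheses of (b), by Lemma \ref{sub}. Its Frobenius-Perron dimension is therefore at most some constant $M=M(r,\KK)$. In the second case above, Proposition \ref{oddprop} now gives (\ref{goal}) with $\Phi(x)=rM^2x^2$. This proves (b).\qed

\begin{corollary}\label{prime}
For each $r\in\ZZ_{\geq1}$ there are finitely many fusion categories $\cC$ of rank at most $r$ such that the degree of $\FP(\cC)$ over $\QQ$ is an odd prime. Among spherical fusion categories whose dimension has odd norm, the same is true for degree $2$.
\end{corollary}

\begin{proof}
A field of prime degree has no proper subfield other than $\QQ$. By Theorem \ref{cond}, only finitely many fields of prime degree are of the form $\QQ(\FP(\cC))$ with $\cC$ of rank at most $r$. Apply Theorem \ref{main} to each of them.
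\end{proof}


\section{The Galois orbit of the tensor unit}\label{sec:orbit}

From now on, $\cC$ is a spherical fusion category of rank at most $r$. Let $F:\ZC\to\cC$ be the forgetful functor and $I$ its adjoint, and write $[X,Y]:=\dim\mathrm{Hom}(X,Y)$. The material in this section is essentially known \cite{codegrees,ost15,ns10,block}. We give proofs in the form we need.

\subsection{The modular data of $\ZC$}

The category $\ZC$ is modular. It has dimension $\dim(\cC)^2$ and Frobenius-Perron dimension $\FP(\cC)^2$, and both of its Gauss sums equal $\dim(\cC)$ \cite{muger,ENO}. Let $S$ be its $S$-matrix divided by $\dim(\cC)$, let $T$ be the diagonal matrix of twists $\theta_A$, and let $N$ be the order of $T$. Then $S$ is symmetric and unitary, each $S_{\one A}=\dim(A)/\dim(\cC)$ is real and nonzero, and $S,T$ define a linear representation of $\mathrm{SL}(2,\ZZ)$. In particular,
\begin{equation}\label{sts}
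STS=T^{-1}ST^{-1}.
\end{equation}
The characters of $K(\ZC)\otimes\mathbb{C}$ are the maps $\chi_B:A\mapsto S_{AB}/S_{\one B}$ for $B\in\cO(\ZC)$. They satisfy $\chi_B(A^\ast)=\overline{\chi_B(A)}$ and $|\chi_B(A)|\leq\FP(A)$. Let $e_B$ be the corresponding primitive idempotents, and let $O$ be the simple object with $\chi_O=\FP$. We do not assume that $O$ is the tensor unit, or that it is Galois conjugate to the tensor unit.

\par For $\sigma\in\GQ$ there are a permutation $\hat\sigma$ of $\cO(\ZC)$ and signs $\epsilon_\sigma(A)$ such that
\begin{equation}\label{galois}
\sigma(S_{AB})=\epsilon_\sigma(A)S_{\hat\sigma(A)B},\qquad\sigma\circ\chi_B=\chi_{\hat\sigma(B)}\text{ on }K(\ZC),\qquad\theta_{\hat\sigma(A)}=\sigma^2(\theta_A);
\end{equation}
see \cite[Appendix]{ENO} and \cite[Theorem II]{dln}. For $n\in\ZZ$ define
\begin{equation*}
b_n:=\sum_{A\in\cO(\ZC)}S_{\one A}\theta_A^n\,A\in K(\ZC)\otimes\mathbb{C}.
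\end{equation*}
We extend duality conjugate-linearly to complexified Grothendieck rings, so that $b_n^\ast=b_{-n}$. The formulas of \cite[Theorems 4.1 and 7.5]{ns07} for the Frobenius-Schur indicators $\nu_n$ of $\cC$ and of $\ZC$ then read
\begin{equation}\label{indicators}
F(b_n)=\sum_{X\in\cO(\cC)}\nu_n(X)X\quad(n\geq1),\qquad\text{and}\qquad b_2b_2^\ast=\sum_{A\in\cO(\ZC)}\nu_2(A)A.
\end{equation}
For a simple object $X$, the indicator $\nu_1(X)$ is $1$ if $X=\one$ and $0$ otherwise. The indicator $\nu_2(X)$ is $\pm1$ if $X$ is self-dual and $0$ otherwise.

\begin{lemma}\label{twist}
If $\sigma\in\GQ$ and $\sigma(\zeta_N)=\zeta_N^n$, then for all $B\in\cO(\ZC)$,
\begin{equation*}
S_{\one B}\,\chi_B(b_n)=\sum_AS_{\one A}\theta_A^nS_{AB}=\sigma^{-1}\big(\theta_B^{-1}S_{\one B}\big).
\end{equation*}
\end{lemma}

\begin{proof}
The $(\one,B)$ entry of (\ref{sts}) is $\sum_AS_{\one A}\theta_AS_{AB}=\theta_B^{-1}S_{\one B}$. Apply $\rho:=\sigma^{-1}$ to this equality. By (\ref{galois}), the sign $\epsilon_\rho(A)$ appears twice in the term indexed by $A$, and $\rho(\theta_A)=\sigma(\theta_{\hat\rho(A)})=\theta_{\hat\rho(A)}^n$. Reindexing the sum by $\hat\rho(A)$ gives the claim.
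\end{proof}

\subsection{The summands of $I(\one)$}

Let $\tau:K(\cC)\otimes\mathbb{C}\to\mathbb{C}$ be the coefficient of $\one$. It is a trace, and $\cO(\cC)$ is an orthonormal basis for the Hermitian form $\tau(xy^\ast)$. Put $n_B:=[I(\one),B]=\tau(F(B))$, let $\cI$ be the set of $B\in\cO(\ZC)$ with $n_B>0$, and define
\begin{equation*}
f_B:=S_{\one B}^{-1}=\dim(\cC)/\dim(B)\qquad\text{for }B\in\cI.
\end{equation*}
Since $F(I(\one))\cong\bigoplus_{X\in\cO(\cC)}X\otimes X^\ast$ \cite[Proposition 5.4]{ENO}, the sum $\sum_Bn_B^2$ is the rank of $\cC$. Hence $|\cI|\leq\sum_Bn_B\leq r$.

\begin{lemma}\label{measure}
We have $F(e_B)\neq0$ if and only if $B\in\cI$, and $\theta_B=1$ for such $B$. For all $z\in K(\ZC)\otimes\mathbb{C}$,
\begin{equation}\label{trace}
\tau(F(z))=\sum_{B\in\cI}\frac{n_B}{f_B}\chi_B(z),\qquad\text{and in particular}\qquad\sum_{B\in\cI}\frac{n_B}{f_B}=1.
\end{equation}
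The set $\cI$ is stable under each $\hat\sigma$. The $f_B$ are totally positive algebraic integers with $\sigma(f_B)=f_{\hat\sigma(B)}\geq1$. Lastly, $O\in\cI$ and $f_O=\FP(\cC)$.
\end{lemma}

\begin{proof}
Each $F(e_B)$ is a self-adjoint idempotent, so $\tau(F(e_B))\geq0$, with equality only if $F(e_B)=0$. Put $m_B:=\tau(F(e_B))/S_{\one B}$, and consider the column vectors $\mathbf{m}=(m_B)$ and $\mathbf{n}=(n_B)$. Applying $\tau\circ F$ to $A=\sum_B\chi_B(A)e_B$ gives $\mathbf{n}=S\mathbf{m}$. By (\ref{indicators}) we have $F(b_1)=\one$, and by Lemma \ref{twist} we have $\chi_B(b_1)=\theta_B^{-1}$. Thus $\theta_B=1$ whenever $F(e_B)\neq0$, and so $T\mathbf{m}=\mathbf{m}$. The twist of $I(\one)$ is the identity \cite[Section 4]{ns07}, \cite[Section 2]{ost15}, so $T\mathbf{n}=\mathbf{n}$. Now (\ref{sts}) gives
\begin{equation*}
S\mathbf{n}=STS\mathbf{m}=T^{-1}ST^{-1}\mathbf{m}=\mathbf{n}=S\mathbf{m}.
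\end{equation*}
Hence $\mathbf{m}=\mathbf{n}$, that is, $\tau(F(e_B))=n_BS_{\one B}$. This proves the first assertion and (\ref{trace}), and shows that $f_B\geq1$.

\par Apply $\sigma$ to (\ref{trace}) for $z\in K(\ZC)$. The left side is an integer, so linear independence of characters gives $n_{\hat\sigma(B)}S_{\one\hat\sigma(B)}=n_B\sigma(S_{\one B})$. If $B\in\cI$, it follows that $\hat\sigma(B)\in\cI$ and $\sigma(f_B)>0$. Then $\sigma(f_B)=f_{\hat\sigma(B)}$ by (\ref{galois}). Unitarity of $S$ gives $f_B^2=\sum_A\chi_B(A)\chi_B(A^\ast)$, which is an algebraic integer. Finally, $\FP(F(e_O))=\chi_O(e_O)=1$, so $O\in\cI$, and $f_O^2=\FP(\ZC)=\FP(\cC)^2$.
\end{proof}

\subsection{Units}

For $\sigma\in\GQ$ define
\begin{equation*}
Y_\sigma:=\hat\sigma(\one)\in\cO(\ZC),\qquad\text{and put}\qquad H(\cC):=\max_\sigma\FP(Y_\sigma).
\end{equation*}

\begin{lemma}\label{units}
Let $\sigma\in\GQ$.
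\begin{itemize}
\item[(a)] The object $Y_\sigma$ is self-dual, and $\chi_B(Y_\sigma)=\sigma(S_{\one B})/S_{\one B}$ is an algebraic unit for every $B\in\cO(\ZC)$. For $B\in\cI$ this unit is $f_B/\sigma(f_B)$.
\item[(b)] $\tau(F(Y_\sigma))=1$.
\item[(c)] $\sigma(f_B)\leq\FP(Y_{\sigma^{-1}})f_B$ for all $B\in\cI$. Hence the ratio of any two conjugates of $f_B$ is at most $H(\cC)$.
\item[(d)] $\QQ(\FP(\cC))$ is a totally real subfield of $\QQ(\zeta_N)$ of degree at most $r$, and it contains every $f_B$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{galois}), $\chi_B(Y_\sigma)=\epsilon_\sigma(\one)\sigma(S_{\one B})/S_{\one B}$. Taking $B=O$ shows that $\epsilon_\sigma(\one)=1$, because $f_O$ is totally positive. The inverse of $\chi_B(Y_\sigma)$ is the algebraic integer $\sigma(\chi_B(Y_{\sigma^{-1}}))$. Each $\sigma(S_{\one B})=\pm S_{\one\hat\sigma(B)}$ is real, so every character takes the same value on $Y_\sigma$ and $Y_\sigma^\ast$. This proves (a). Part (b) follows from (\ref{trace}), as $\tau(F(Y_\sigma))=\sum_Bn_B/\sigma(f_B)=\sigma(1)$. For (c), note that $\sigma(f_B)/f_B=\chi_{\hat\sigma(B)}(Y_{\sigma^{-1}})$, and that every conjugate of $f_B$ is again of the form $f_{B'}$ with $B'\in\cI$.

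\par By Lemma \ref{measure}, $f_O$ has at most $r$ conjugates, all of them real. If $\sigma$ fixes $\zeta_N$, then Lemma \ref{twist} with $n=1$ and $B=O$ shows that $\sigma$ fixes $f_O$. So $f_O\in\QQ(\zeta_N)$. If $\sigma$ fixes $f_O$, then $\FP(Y_\sigma)=1$ by (a), so $Y_\sigma$ is invertible. In that case each $f_B/\sigma(f_B)$ is a positive root of unity, so $\sigma$ fixes $f_B$. This proves (d).
\end{proof}

\begin{example}\label{so5}
Let $\mathcal{R}=\mathcal{C}(\mathfrak{so}_5,3/2)_\mathrm{ad}$ be the rank 6 category of \cite{nonpu}, and let $u_1=2\cos(2\pi/9)$ and $u_2=1+2\cos(\pi/9)$. The numbers $f_B$ are $9,9,9$ and the three conjugates $9u_2^2$, $9u_1^{-2}$, $9u_1^2u_2^{-2}$ of $\FP(\mathcal{R})$. The objects $Y_\sigma$ therefore have Frobenius-Perron dimensions $1$, $u_1^2u_2^2$ and $H(\mathcal{R})=u_1^{-2}u_2^4\approx29.3$. No Galois conjugate of $\mathcal{R}$ is pseudounitary, so $\dim(\mathcal{R})=f_\one=9$. Thus the field in Theorem \ref{main} can be larger than $\QQ(\dim(\cC))$.
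\end{example}

\begin{lemma}\label{sub}
If $\cD\subset\cC$ is a fusion subcategory, then $\FP(\cD)\in\QQ(\FP(\cC))$, and $\dim(\cC)/\dim(\cD)$ is an algebraic integer.
\end{lemma}

\begin{proof}
For all $\sigma$ and all $X\in\cO(\cC)$ we have $|\sigma(\FP(X))|\leq\FP(X)$. If $\sigma$ fixes the sum $\sum_X\FP(X)^2$, it must therefore fix every term, and so it fixes $\FP(\cD)$.

\par By \cite[Section 2 and Theorem 2.13]{ost15}, we have $\tau=\sum_Ef_E^{-1}\mathrm{Tr}_E$, where $E$ runs over the irreducible representations of $K(\cC)\otimes\mathbb{C}$ and each formal codegree $f_E$ equals $\dim(\cC)/\dim(B)$ for some $B\in\cI$. The element $e:=\dim(\cD)^{-1}\sum_{X\in\cO(\cD)}\dim(X)X$ is idempotent, so each $\mathrm{Tr}_E(e)$ is an integer. Hence $\dim(\cC)/\dim(\cD)=\dim(\cC)\tau(e)$ is an integral combination of dimensions of objects of $\ZC$.
\end{proof}


\section{Sums of reciprocals}\label{sec:landau}

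Landau's argument applies to the sum in (\ref{trace}) as soon as small denominators are known to have small conjugates.

\begin{proposition}\label{landau}
For each $r\in\ZZ_{\geq1}$ and each nondecreasing function $\Phi:[1,\infty)\to[1,\infty)$ there is a constant $\beta=\beta(r,\Phi)$ with the following property. If $\cC$ is a spherical fusion category of rank at most $r$, and $\|f_B\|\leq\Phi(f_B)$ for every $B\in\cI$ with $f_B\leq\beta$, then $\FP(\cC)\leq\beta$.
\end{proposition}

\begin{proof}
We define finite sets $\{0\}=P_0\subset P_1\subset\cdots\subset[0,1)$ and constants $\beta_1\leq\beta_2\leq\cdots$ recursively. Given $P_{j-1}$, put $\beta_j:=r/(1-\max P_{j-1})$. Form $P_j$ by adjoining to $P_{j-1}$ all numbers $p+n/f<1$, where $p\in P_{j-1}$, $n\in\{1,\ldots,r\}$, and $f$ is a positive algebraic integer of degree at most $r$ with $\|f\|\leq\Phi(\beta_j)$. There are finitely many such $f$, because their minimal polynomials have bounded integer coefficients. Let $\beta:=\beta_r$.

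\par List the numbers $f_B$ as $f_1\leq\cdots\leq f_s$, where $s\leq r$, and list the corresponding $n_B$ as $n_1,\ldots,n_s$. Put $p_j:=\sum_{i\leq j}n_i/f_i$. Suppose that $j\leq s$ and $p_{j-1}\in P_{j-1}$, which holds for $j=1$. By (\ref{trace}),
\begin{equation*}
1-\max P_{j-1}\leq1-p_{j-1}=\sum_{i\geq j}n_i/f_i\leq r/f_j.
\end{equation*}
So $f_j\leq\beta_j\leq\beta$, and the hypothesis gives $\|f_j\|\leq\Phi(\beta_j)$. The degree of $f_j$ is at most $r$ by Lemma \ref{units}(d). If $j<s$, then $p_j<1$, and therefore $p_j\in P_j$. By induction every $f_j$ is at most $\beta$, and $\FP(\cC)$ is one of them.
\end{proof}


\section{Congruences between characters}\label{sec:gcd}

In this section $\KK$ is a totally real abelian number field containing $\FP(\cC)$. We write $\cO_\KK$ for its ring of integers and $\mathrm{N}(\mathfrak{a}):=|\cO_\KK/\mathfrak{a}|$ for the norm of a nonzero ideal. For $B\in\cI$ and $\sigma\in\GQ$, define
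\begin{equation}\label{w}
w_{B,\sigma}:=\frac{\chi_O(Y_\sigma)}{\chi_B(Y_\sigma)}=\frac{\sigma(f_B/f_O)}{f_B/f_O}.
\end{equation}
By Lemma \ref{units}, this is a totally positive unit of $\cO_\KK$ which depends only on the restriction of $\sigma$ to $\KK$, and
\begin{equation}\label{house}
\|w_{B,\sigma}\|\leq H(\cC)^2.
\end{equation}
Let $\mathfrak{a}_B\subset\cO_\KK$ be the ideal generated by all $w_{B,\sigma}-1$, or equivalently by all $\chi_O(Y_\sigma)-\chi_B(Y_\sigma)$. It is zero exactly when $B$ lies in
\begin{equation*}
\cI_0:=\{B\in\cI:f_B/f_O\in\QQ\}.
\end{equation*}

\subsection{A large congruence}

\begin{lemma}\label{large}
If $H(\cC)>1$, there exists $B\in\cI\setminus\cI_0$ with $\mathrm{N}(\mathfrak{a}_B)\geq H(\cC)^{1/r}$.
\end{lemma}

\begin{proof}
Put $\mu:=\sum_{B\in\cI_0}n_B/f_B\in\KK$. All terms of the sum $\sum_{B\in\cI}n_B/f_B=1$ are totally positive, so $0<\sigma(\mu)\leq1$ for every $\sigma$. Since $\mu$ is a rational multiple of $1/f_O$, we have $\sigma(\mu)/\mu=f_O/\sigma(f_O)=\FP(Y_\sigma)$. Choosing $\sigma$ to maximize this ratio shows that $\mu\leq H(\cC)^{-1}$. Therefore
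\begin{equation}\label{smallnorm}
0<N_{\KK/\QQ}(\mu)\leq H(\cC)^{-1}.
\end{equation}

\par Choose any $\sigma_B\in\GQ$ for each $B\in\cI\setminus\cI_0$, and consider
\begin{equation*}
z:=\prod_{B\in\cI\setminus\cI_0}\big(Y_{\sigma_B}-\chi_B(Y_{\sigma_B})\one\big)\in K(\ZC)\otimes\cO_\KK.
\end{equation*}
We have $\chi_B(z)=0$ for $B\in\cI\setminus\cI_0$, and $\chi_B(z)=\chi_O(z)$ for $B\in\cI_0$. So (\ref{trace}) gives $\mu\chi_O(z)=\tau(F(z))\in\cO_\KK$. As the $\sigma_B$ vary, the numbers $\chi_O(z)$ generate the ideal $\prod_{B\in\cI\setminus\cI_0}\mathfrak{a}_B$. Thus $\mu\prod_{B\in\cI\setminus\cI_0}\mathfrak{a}_B$ is a nonzero integral ideal. Taking norms and using (\ref{smallnorm}), we get
\begin{equation*}
\prod_{B\in\cI\setminus\cI_0}\mathrm{N}(\mathfrak{a}_B)\geq H(\cC).
\end{equation*}
The product is nonempty because $H(\cC)>1$, and it has at most $r$ factors.
\end{proof}

\subsection{Greatest common divisors of units}

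The following is the special case for units of \cite[Corollary 1]{cz}, which extends the bound for $\gcd(a^n-1,b^n-1)$ in \cite{bcz}.

\begin{cz}
Let $\KK$ be a number field and $\varepsilon>0$. There is a constant $c=c(\KK,\varepsilon)\geq1$ such that all multiplicatively independent $u,v\in\cO_\KK^\times$ satisfy
\begin{equation*}
\mathrm{N}\big((u-1,v-1)\big)\leq c\max\{\|u\|,\|v\|\}^\varepsilon.
\end{equation*}
\end{cz}

The original statement uses the logarithmic Weil height $h$ and allows finitely many exceptional pairs. Our form follows because $h(u)\leq\log\|u\|$ for a unit $u$, and the exceptions can be absorbed into $c$.

\begin{proposition}\label{quadratic}
For each $r\in\ZZ_{\geq1}$ and each totally real abelian number field $\KK$ there is a constant $H_0$ with the following property. If $\cC$ is a spherical fusion category of rank at most $r$ with $\FP(\cC)\in\KK$ and $H(\cC)>H_0$, then $\QQ(f_B/f_O)$ is a quadratic subfield of $\KK$ for some $B\in\cI$.
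\end{proposition}

\begin{proof}
Let $c=c(\KK,1/(4r))$ and $H_0:=c^{2r}$, and take $B$ as in Lemma \ref{large}. Write $\Gamma:=\mathrm{Gal}(\KK/\QQ)$ and $w_\sigma:=w_{B,\sigma}$ for $\sigma\in\Gamma$. Suppose that two of these units, $w_\sigma$ and $w_\rho$, are multiplicatively independent. Since $(w_\sigma-1,w_\rho-1)\subset\mathfrak{a}_B$, the theorem above and (\ref{house}) give
\begin{equation*}
H(\cC)^{1/r}\leq\mathrm{N}(\mathfrak{a}_B)\leq c\,H(\cC)^{1/(2r)},
\end{equation*}
which contradicts $H(\cC)>H_0$. So the group $W$ generated by the $w_\sigma$ has rank at most one. It consists of positive real numbers, and it is nontrivial because $B\notin\cI_0$. Hence $W\cong\ZZ$.

\par By (\ref{w}) we have $w_{\rho\sigma}=\rho(w_\sigma)w_\rho$ for all $\rho,\sigma\in\Gamma$. In particular $\Gamma$ acts on $W$, and the kernel $\Gamma_0$ of this action has index at most $2$. The same identity shows that $\sigma\mapsto w_\sigma$ is a homomorphism from the finite group $\Gamma_0$ to $W$, so it is trivial. In other words, $\Gamma_0$ fixes $f_B/f_O$. This number is irrational, so it has degree $2$.
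\end{proof}

\begin{note}
Quadratic fields cannot be excluded by arguments of this kind. Consider the fusion ring with basis $\{1,x\}$ and $x^2=1+kx$, and let $d:=\FP(x)$. For $k\geq1$ its formal codegrees are the conjugate numbers $1+d^2$ and $1+d^{-2}$. The unit $x^2$ has character values $d^{\pm2}$ and trace $1$, just as Lemma \ref{units} requires of $F(Y_\sigma)$. Every odd power of the golden ratio occurs as $d$, so infinitely many of these rings have dimension in $\QQ(\sqrt{5})$. Only the one with $k=1$ is categorifiable \cite{rank2}.
\end{note}


\section{Odd dimension}\label{sec:odd}

In this section we assume that $\dim(\cC)$ has odd norm. The prime divisors of this norm are exactly those of $N$ \cite[Theorem 3.9]{paul}, so $N$ is odd. Fix $\varphi\in\GQ$ with $\varphi(\zeta_N)=\zeta_N^2$, and put $Y:=Y_{\varphi^{-1}}$. The first part of the next lemma is a form of the observation of Coste and Gannon \cite{cg} that, when $T$ has odd order, second indicators are fusion coefficients up to sign.

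\begin{lemma}\label{two}
We have
\begin{equation}\label{square}
F(Y)=\sum_{X\in\cO(\cC)}\nu_2(X)X\qquad\text{and}\qquad Y^2=\sum_{A\in\cO(\ZC)}\nu_2(A)A.
\end{equation}
Consequently,
\begin{itemize}
\item[(a)] $\varphi(f_B)\leq rf_B^2$ for all $B\in\cI$, and
\item[(b)] $H(\cC)\leq\FP(Y)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemmas \ref{twist} and \ref{units}(a) give $\chi_B(b_2)=\varphi^{-1}(\theta_B^{-1})\chi_B(Y)$ for all $B\in\cO(\ZC)$. We have $\theta_B=1$ whenever $F(e_B)\neq0$, so $F(b_2)=F(Y)$. For arbitrary $B$ we have $|\chi_B(b_2)|^2=\chi_B(Y)^2$, so $b_2b_2^\ast=Y^2$. Now (\ref{square}) follows from (\ref{indicators}).

\par As $Y$ is self-dual, the first equality in (\ref{square}) and (\ref{trace}) give
\begin{equation*}
\sum_{B\in\cI}\frac{n_Bf_B}{\varphi^{-1}(f_B)^2}=\tau\big(F(Y)F(Y)^\ast\big)=\sum_{X\in\cO(\cC)}\nu_2(X)^2\leq r.
\end{equation*}
Every term on the left is positive, so $f_B\leq r\varphi^{-1}(f_B)^2$ for all $B\in\cI$. Replacing $B$ by $\hat\varphi(B)$ proves (a). Each $Y_\sigma$ is simple and self-dual, so $\nu_2(Y_\sigma)\neq0$. By the second equality in (\ref{square}), $Y_\sigma$ is a summand of $Y\otimes Y$. This proves (b).
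\end{proof}

In Example \ref{so5}, $F(Y)$ is the sum of all six simple objects of $\mathcal{R}$, and $\FP(Y)=u_1^2u_2^2$. The two parts of Lemma \ref{two} are complementary. Part (a) is useful in a quadratic field in which $2$ is inert, and part (b) in one in which $2$ splits.

\begin{proposition}\label{oddprop}
Let $\cC$ be a spherical fusion category of rank at most $r$ whose dimension has odd norm. Suppose that $\FP(\cD)\leq M$ for every proper fusion subcategory $\cD\subset\cC$, and that $\QQ(f_B/f_O)$ is quadratic for some $B\in\cI$. Then $\|f_A\|\leq rM^2f_A^2$ for all $A\in\cI$.
\end{proposition}

\begin{proof}
Let $G\subset\GQ$ be the subgroup of index $2$ which fixes $f_B/f_O$. We first show that
\begin{equation}\label{bounded}
\FP(Y_\sigma)\leq M\qquad\text{for all }\sigma\in G.
\end{equation}
Let $Z$ be the direct sum of the distinct objects $Y_\sigma$ with $\sigma\in G$, and let $\cD$ be the fusion subcategory generated by $F(Z)$. By (\ref{w}), $\chi_B(Z)=\chi_O(Z)=\FP(Z)$. Since $B\neq O$, the nonzero orthogonal idempotents $F(e_B)$ and $F(e_O)$ are linearly independent eigenvectors of multiplication by $F(Z)$, both with eigenvalue $\FP(Z)$. If $\cD=\cC$, the matrix of this multiplication in the basis $\cO(\cC)$ would be nonnegative and irreducible. Its Frobenius-Perron eigenvalue would then be simple. Hence $\cD$ is a proper subcategory, and $\FP(\cD)\leq M$.

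\par Let $\sigma\in G$ and $y:=F(Y_\sigma)$. Then $y=\sum_{A\in\cI}\chi_A(Y_\sigma)F(e_A)$ is a combination of central self-adjoint idempotents with positive coefficients. Hence $\tau(yp)\geq0$ for every self-adjoint idempotent $p$. Now
\begin{equation*}
e:=\FP(\cD)^{-1}\sum_{X\in\cO(\cD)}\FP(X)X
\end{equation*}
is a self-adjoint idempotent, and $ye=\FP(y)e$ because $y\in K(\cD)$. Taking $p=\one-e$ and using Lemma \ref{units}(b), we obtain
\begin{equation*}
1=\tau(y)\geq\tau(ye)=\FP(Y_\sigma)/\FP(\cD).
\end{equation*}
This proves (\ref{bounded}).

\par Suppose $\varphi\in G$. Then $\FP(Y)\leq M$, so $H(\cC)\leq M^2$ by Lemma \ref{two}(b). Lemma \ref{units}(c) gives $\|f_A\|\leq M^2f_A$.

\par Suppose instead that $\varphi\notin G$. Then every conjugate of $f_A$ is of the form $\sigma(f_A)$ or $\sigma(\varphi(f_A))$ with $\sigma\in G$. By Lemma \ref{units}(c) and (\ref{bounded}), these are at most $Mf_A$ and $M\varphi(f_A)$, respectively. Lemma \ref{two}(a) gives $\|f_A\|\leq rMf_A^2$. As $M\geq1$ and $f_A\geq1$, the claim holds in both cases.
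\end{proof}

Lemma \ref{two} also has consequences which require neither a fixed field nor the subspace theorem.

\begin{corollary}
Let $\cC$ be a spherical fusion category whose dimension has odd norm. If $2$ splits completely in $\QQ(\FP(\cC))$, then $\FP(\cC)\in\ZZ$. If $2$ is inert in $\QQ(\FP(\cC))$, then $\FP(\cC)$ is bounded by a computable function of the rank.
\end{corollary}

\begin{proof}
By Lemma \ref{units}(d), $\varphi$ restricts to the Frobenius automorphism of $\QQ(\FP(\cC))$ at $2$. If this restriction is trivial, then $\FP(Y)=1$, so $H(\cC)=1$ by Lemma \ref{two}(b). All conjugates of $f_O$ are then equal. If the restriction generates the Galois group, which has order at most $r$, then iterating Lemma \ref{two}(a) gives $\|f_B\|\leq(rf_B)^{2^r}$. Proposition \ref{landau} applies, and its constant is computable.
\end{proof}


\section{Proof of Theorem \ref{cond}}\label{sec:cond}

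We drop the assumption on $\dim(\cC)$. Let $\Gamma$ be the Galois group of $\QQ(\FP(\cC))\subset\QQ(\zeta_N)$. We regard its characters as Dirichlet characters modulo $N$, and write $m_\psi$ for the conductor of a character $\psi$. This is also the conductor of the subfield fixed by $\ker\psi$. Let $\phi$ denote Euler's function.

\begin{lemma}\label{gauss}
For all $B\in\cI$ and $\sigma\in\GQ$,
\begin{equation*}
\left|\frac{1}{f_B}-\frac{1}{\sigma(f_B)}\right|\leq2\sum_{\psi\neq1}\frac{\sqrt{m_\psi}}{\phi(m_\psi)},
\end{equation*}
where the sum is over the nontrivial characters of $\Gamma$.
\end{lemma}

\begin{proof}
For $n\in(\ZZ/N\ZZ)^\times$ let $\sigma_n$ be the automorphism $\zeta_N\mapsto\zeta_N^n$, and put $g(n):=1/\sigma_n^{-1}(f_B)$. The function $g$ factors through $\Gamma$ by Lemma \ref{units}(d). So $g=\sum_\psi c_\psi\psi$, summed over the characters of $\Gamma$, and it suffices to show that $|c_\psi|\leq\sqrt{m_\psi}/\phi(m_\psi)$. Since $\theta_B=1$, Lemma \ref{twist} gives $g(n)=\sum_AS_{\one A}S_{AB}\theta_A^n$. Therefore
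\begin{equation*}
c_\psi=\sum_{A\in\cO(\ZC)}S_{\one A}S_{AB}\cdot\frac{1}{\phi(N)}\sum_{n\in(\ZZ/N\ZZ)^\times}\overline{\psi(n)}\,\theta_A^n.
\end{equation*}
Let $t$ be the order of $\theta_A$. The inner average vanishes unless $m_\psi$ divides $t$. In that case it equals $\phi(t)^{-1}$ times a Gauss sum modulo $t$ for a character of conductor $m_\psi$, taken at a primitive $t$-th root of unity. Such a sum has absolute value at most $\sqrt{m_\psi}$ \cite[Section 9.2]{mv}, and $\phi(t)\geq\phi(m_\psi)$. Finally, $\sum_A|S_{\one A}S_{AB}|\leq1$ because $S$ is unitary.
\end{proof}

We can now prove Theorem \ref{cond}. As explained in Section \ref{sec:proof}, we may assume that $\cC$ is spherical. Let $\beta$ be the constant of Proposition \ref{landau} for $\Phi(x)=2x$. Since $\sqrt{t}/\phi(t)\to0$ as $t\to\infty$, there exists $m_0$ such that $\sqrt{t}/\phi(t)\leq1/(4r\beta)$ for all $t>m_0$.

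\par Suppose that every subfield of $\QQ(\FP(\cC))$ other than $\QQ$ has conductor greater than $m_0$. As $|\Gamma|\leq r$, Lemma \ref{gauss} shows that for every $B\in\cI$ with $f_B\leq\beta$ and every $\sigma$,
\begin{equation*}
\frac{1}{\sigma(f_B)}\geq\frac{1}{f_B}-\frac{1}{2\beta}\geq\frac{1}{2f_B}.
\end{equation*}
Thus $\|f_B\|\leq2f_B$ for all such $B$, and Proposition \ref{landau} gives $\FP(\cC)\leq\beta$. Only finitely many fusion categories satisfy this bound. Any integer $m$ which exceeds $m_0$ and the conductors of their fields $\QQ(\FP(\cC))$ has the required property.\qed

\end{document}
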